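# The Complexity Threshold for Optimal Correlated Equilibria in Two-Player Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Computing an optimal extensive-form correlated equilibrium (EFCE) is NP-hard in two-player games with chance moves. Farina and Sandholm showed that it takes polynomial time when chance is public and, more generally, when the game is triangle-free. We give a condition that is both sufficient and necessary. We define the *width* of a game; triangle-free games have width at most 2. With any number of players, a game with $N$ nodes and width at most $k$ can be solved by a linear program of size $N^{O(k)}$.

Conversely, take any recursively enumerable class of two-player game trees that is closed under adding moves unobserved by the opponent, as the public-chance and triangle-free classes are. If its width is unbounded, its correlation plans have no polynomial-size linear description. Moreover, the maximum social welfare of an EFCE cannot be computed in polynomial time unless FPT = W[1]. This hardness is caused by the incentive constraints and cannot be derived from common-payoff games. Indeed, we give a class in which optimal EFCE is NP-hard while optimal normal-form coarse correlated equilibrium reduces to matching.

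## 1 Introduction

A mediator who privately recommends actions can steer self-interested players to outcomes that independent play cannot reach. In sequential games, the standard models of such a mediator are the *extensive-form correlated equilibrium (EFCE)* [16] and its two coarse relaxations, the *extensive-form* and *normal-form coarse correlated equilibrium (EFCCE, NFCCE)* [6]. A designer usually wants an *optimal* equilibrium, one that maximizes a linear objective such as social welfare.

Von Stengel and Forges [16] showed that an optimal EFCE can be found in polynomial time in two-player games without chance, and that chance makes the problem NP-hard. Its decision version is NP-complete [4]. Farina and Sandholm [8] extended the positive result to *triangle-free* games, which include all two-player games with public chance.

Zhang, Farina, Celli and Sandholm [18] then gave an $O^*((bd)^k)$ algorithm for timeable games of branching factor $b$, depth $d$ and information complexity $k$. It builds on decompositions for team games [19, 2], and it is exponential on some triangle-free games. All of these conditions are sufficient only.

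In this paper we determine where the threshold lies. The classes of [16] and [8] are closed under adding *secret moves*, that is, decisions that the opponent never observes. We prove that, for a two-player class with this closure property, optimal EFCE is tractable exactly when a parameter that we call *width* is bounded (Theorem 4). The same holds for EFCCE, but not for NFCCE (Proposition 2).

$$
\begin{array}{ccccc}
\text{Triangle-free} & \overset{\text{Thm. 1}}{\Longrightarrow} & \text{Bounded width} & \overset{\text{Thms. 2, 3}}{\Longleftrightarrow} & \text{Polynomial-size description of }\Xi\\
&& \Updownarrow\ {\scriptstyle\text{Thm. 4}} &&\\
&& \text{Optimal EFCE in polynomial time} &&
\end{array}
$$

*Figure 1: How the results fit together. The equivalences hold under the hypotheses of Theorem 4.*

The proof has two parts. For the algorithm, we let every pure strategy profile use its own tree decomposition. A centroid argument shows that one polynomial-size family of bags serves all profiles, even when a bag contains unboundedly many incomparable information sets. For the converse, we must encode hard constraints on recommendations that are never played, in a tree that we do not choose. We let one player challenge such recommendations, while the other audits her to keep the challenges honest.

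Our width is a game-tree version of Marx's adaptive width [13], and choosing the decomposition according to vertex weights is his idea. The form of the dichotomy follows Grohe [9], and our reduction starts from theorems of Marx [14] and Lanzinger [11]. The audits are in the spirit of Crémer and McLean [5].

## 2 Preliminaries

**Extensive-form games.** A *game form* $\Gamma$ is a finite perfect-recall game without payoffs. It has $N$ nodes and positive rational chance probabilities. A *play* is a root-to-leaf path. A nonempty *sequence* is a pair $(I,a)$ of an information set (*infoset*) and an action.

We write $J\preceq I$ if $J=I$, or if the two infosets have the same owner and $J$ occurs on the way to $I$. The *chain* of $I$ is ${\downarrow}I=\{J:J\preceq I\}$. Distinct infosets are *connected*, written $I\rightleftharpoons J$, if some play meets both. Let $G$ be the graph of this relation. By perfect recall,

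$$I'\preceq I,\quad I\rightleftharpoons J,\quad I'\ne J\quad\Longrightarrow\quad I'\rightleftharpoons J. \tag{1}$$

A *partial profile* $P$ is a set of nonempty sequences, of any players, that is closed under taking nonempty prefixes and has at most one action per infoset. Its infosets form $\operatorname{dom}P$. It *excludes* $I$ if, at some $J\prec I$, it chooses an action that does not lead to $I$. An infoset is *open* if it is neither in $\operatorname{dom}P$ nor excluded.

A *profile* $\pi$ is a partial profile without open infosets, that is, one reduced-normal-form plan per player. We write $G_\pi$ for the subgraph of $G$ induced by $\operatorname{dom}\pi$.

**Polytope of correlation plans ($\Xi$).** A partial profile $\tau$ is *relevant* if its domain is a clique of $G$. For two players, these correspond to the relevant sequence pairs of [16]. Put $\xi^\pi[\tau]=\mathbf 1[\tau\subseteq\pi]$ for relevant $\tau$. Then $\Xi$ is the convex hull of the vectors $\xi^\pi$. Its *extension complexity* $\operatorname{xc}(\Xi)$ is the least number of inequalities of a polytope that maps affinely onto $\Xi$.

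**Equilibria.** The mediator draws a profile and reveals each action when its infoset is reached. A player may abandon the mediator after seeing a recommendation (EFCE), at an infoset before seeing its recommendation (EFCCE), or only at the start (NFCCE). In equilibrium this is never profitable. We have Nash $\subseteq$ EFCE $\subseteq$ EFCCE $\subseteq$ NFCCE. Each of the three concepts is described by $\xi\in\Xi$ together with a polynomial-size linear system [16, 6].

**Tree decompositions.** A *tree decomposition* of a graph is a tree of vertex sets, called *bags*, in which every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Every clique then lies in a bag. For vertex weights $\mu\ge0$, let $\operatorname{tw}_\mu$ be the minimum, over tree decompositions, of the largest weight of a bag.

## 3 Scaled-Extension-Based Decomposition Beyond Triangle-Freeness

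The *scaled extension* [7] of $\mathcal X$ by a simplex $\Delta$, via a nonnegative affine function $h$, is

$$\mathcal X\triangleleft^h\Delta=\{(x,y):x\in\mathcal X,\ y\in h(x)\Delta\}.$$

In triangle-free games, such operations build $\Xi$ using only pairs of sequences [8]. Three examples show what is needed in general.

**First example.** Chance gives Player 1 one of two types, and she sends one of two messages. Player 2 sees only the message and acts. This is the game that the decomposition of [8] cannot handle. Each $G_\pi$ is a 4-cycle. Fixing both of Player 1's actions separates Player 2's infosets, so it suffices to track three chains at a time.

**Second example.** Take a graph without isolated vertices. Chance shows Player 1 a vertex, and she sends an incident edge. Player 2 sees only the edge and acts. Each $G_\pi$ is a subdivision of the graph, so there may be no small separators. We call these *edge-signaling* games.

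**Third example.** Chance picks a level $\ell\in\{2,\dots,d\}$, a dyadic interval $Q\subseteq[0,1)$ of length $2^{-\ell}$, and a *window* of four consecutive such intervals that includes $Q$. Player 1 is shown the digits of $Q$ one by one and acts after each. Then Player 2 is shown the window and acts. For simplicity, every infoset has one action.

Here tree decompositions need more and more chains as $d$ grows. However, the game tree lists all of a player's choices along a chain, so a chain can hold only $\log N$ bits of choice. Wherever these bits are placed, some decomposition has few of them in each bag.

### 3.1 A Condition for the Existence of a Small Decomposition

The third example suggests giving each chain a unit budget.

**Definition 1 (Width).** A weighting $\mu:\operatorname{dom}\pi\to\mathbb R_{\ge0}$ is *admissible* if $\mu({\downarrow}I)\le1$ for every $I\in\operatorname{dom}\pi$. The *width* of $\Gamma$ is

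$$w(\Gamma)=\max_\pi\ \max_{\mu\text{ admissible}}\ \operatorname{tw}_\mu(G_\pi).$$

A two-player game is *triangle-free* [8] if $G$ has no path $J_1,I_1,J_2,I_2$ in which $I_1,I_2$ are infosets of Player 1 with the same parent sequence, and $J_1,J_2$ are infosets of Player 2 with the same parent sequence.

**Theorem 1.** *Every triangle-free game has width at most $2$.*

The weights in Definition 1 cannot be replaced by a count of chains. The third example, adapted from a hypergraph of Marx [13], shows this.

**Proposition 1.** *The games of the third example have bounded width. For every $k$ and all large $d$, every tree decomposition of $G_\pi$ has a bag that is not covered by $k$ chains.*

### 3.2 Computation of the Decomposition

There can be exponentially many graphs $G_\pi$. The next lemma supplies bags for all of them at once.

**Lemma 1.** *Given $\Gamma$ and an integer $k\ge1$, one can list in time $N^{O(k)}$ a family $\mathcal F_k\ni\emptyset$ of partial profiles with the following property. If $w(\Gamma)\le k$, then every $G_\pi$ has a tree decomposition in which $\pi|_B\in\mathcal F_k$ for every bag $B$.*

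The algorithm proceeds as follows.

1. For each $P\in\mathcal F_k$ and each component $K$ of the subgraph of $G$ induced by the open infosets of $P$, create a *state* $(K,\beta)$. Here $\beta$ is the restriction of $P$ to the infosets adjacent to $K$. The states of $P=\emptyset$ are *initial*.
2. A *step* at $(K,\beta)$ is any $P'\in\mathcal F_k$ such that $\beta\subseteq P'$ and $\operatorname{dom}P'$ meets $K$. Its *children* are the states of $P'$ whose components meet $K$. Its *output* is the indicator vector of the relevant $\tau\subseteq P'$ whose domain meets $K$.
3. Repeatedly delete states that have no step, and steps that have a deleted child.
4. Process the states $s$ by decreasing $|K|$. Introduce one variable $f(s,P')$ per step, through a scaled extension with
$$h_s(f)=\mathbf 1[s\text{ is initial}]+\sum_{(s',P')\text{ with child }s}f(s',P').$$
5. Map $f$ to the $f$-weighted sum of the outputs, and set the coordinate $\xi[\emptyset]$ to $1$.

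The last two items are the standard passage from a dynamic program to a polytope [12].

**Theorem 2.** *Let $\Gamma$ have any number of players. Given an integer $k\ge\max\{1,w(\Gamma)\}$, the algorithm computes in time $N^{O(k)}$ a set*

$$\{1\}\triangleleft^{h_1}\Delta_1\triangleleft^{h_2}\cdots\triangleleft^{h_m}\Delta_m$$

*and an affine map from it onto $\Xi$. Hence an optimal EFCE, EFCCE or NFCCE is the solution of a linear program with $N^{O(k)}$ variables and constraints.*

The proofs for this section are in Appendix A.

## 4 Closing the Gap Between Sufficiency and Necessity

**Definition 2 (Secret moves).** Let $I$ be an infoset of Player $i$. To add a *secret move* before $I$, replace each node of $I$ by a new node of Player $i$, each of whose options leads to a copy of the old node's subtree. The new nodes form one infoset. The infosets $J\succeq I$ are split according to the option, and every other infoset consists of all copies of its nodes.

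A secret move *at the start* is defined in the same way at the root, and it splits all infosets of Player $i$. A class of game forms is *closed under secret moves* if it is closed under both operations.

Secret moves give a player more choices without changing what anyone observes about chance or the opponent. No-chance, public-chance and triangle-free games all form closed classes. The closure of a class of width at most $k$ of two-player games has width at most $k+2$. To see this, put the start moves in every bag and treat each other secret move as part of the infoset it precedes.

The first converse is unconditional.

**Theorem 3.** *Let $w=w(\Gamma)>2$. Adding secret moves to $\Gamma$ yields game forms with $N'\to\infty$ nodes and $\operatorname{xc}(\Xi)\ge (N')^{w/2-o(1)}$.*

This does not yet show that maximizing welfare is hard. Welfare depends only on the plays that occur, while large width may come entirely from recommendations off the path. The next lemma shows that incentives expose those recommendations in every two-player tree.

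A *constraint satisfaction problem (CSP)* is given by explicit lists of allowed tuples, and its *hypergraph* consists of the constraint scopes. Let $H(\Gamma,\pi)$ be the hypergraph on $\operatorname{dom}\pi$ whose edges are the chains and the connected pairs of infosets of different players.

**Lemma 2.** *Given a two-player game form $\Gamma$, a profile $\pi$, and a CSP with hypergraph $H(\Gamma,\pi)$, one can add secret moves and payoffs to $\Gamma$ in polynomial time so that:*

- *social welfare is at most $0$ on every play;*
- *if the CSP is satisfiable, some Nash equilibrium has welfare $0$;*
- *if some EFCCE has welfare $0$, the CSP is satisfiable.*

Together, these results give our main theorem.

**Theorem 4.** *Let $\mathcal C$ be a class of two-player game forms that is closed under secret moves. Consider the following statements, where payoffs are part of the input.*

- *(a) $\mathcal C$ has bounded width.*
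- *(b) $\operatorname{xc}(\Xi)$ is polynomially bounded in $N$ on $\mathcal C$.*
- *(c) An optimal EFCE, EFCCE and NFCCE can be computed in polynomial time on $\mathcal C$, for every linear objective.*
- *(d) The maximum welfare of an EFCE can be computed in polynomial time on $\mathcal C$.*
- *(e) The maximum welfare of an EFCCE can be computed in polynomial time on $\mathcal C$.*

*Statements (a) and (b) are equivalent, and they imply the others. If $\mathcal C$ is recursively enumerable and $\mathrm{FPT}\ne\mathrm W[1]$, all five are equivalent.*

The usual hardness argument for two-player games with chance gives both players the same payoff. That argument cannot prove Theorem 4, and NFCCE cannot be added to (d) and (e).

**Proposition 2.** *On the closure of the edge-signaling games under secret moves, a welfare-maximizing NFCCE can be computed in polynomial time. So can a welfare-maximizing EFCE when payoffs are common. For general payoffs, maximizing welfare over EFCEs or EFCCEs is NP-hard.*

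A parameterized gap between NFCCE and the other two concepts was shown in [18]. The proofs for this section are in Appendix B.

## 5 Conclusions

Bounded width makes optimal EFCE, EFCCE and NFCCE tractable with any number of players. For two-player classes closed under secret moves, it is the exact threshold for small descriptions of $\Xi$. Under the hypotheses of Theorem 4, it is also the exact threshold for welfare-optimal EFCE and EFCCE.

The closure hypothesis cannot simply be dropped, since padding a game with exponentially many irrelevant chance outcomes makes exhaustive search polynomial. Our algorithm must be given a bound on the width, and we do not show how to verify that bound efficiently. We also leave open the welfare threshold for NFCCE and for three or more players.

## Appendix A: The Decomposition

### A.1 Proof of Theorem 1

Suppose that $G_\pi$ has an induced cycle of length at least four. If $I'\prec I$ both lay on it, then by (1) $I'$ would be adjacent to $I$ and to the other neighbor of $I$, which is impossible. So the cycle alternates between the players, and each player has at least two vertices on it, pairwise incomparable.

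Let $\sigma_i$ be the longest common prefix of the parent sequences of Player $i$'s vertices. Map each of these vertices to the infoset in its chain whose parent sequence is $\sigma_i$. There are at least two images. Indeed, a single image $A$ would strictly precede all the vertices, and $(A,\pi(A))$ would be a longer common prefix.

By (1), the image of the cycle is a connected bipartite graph with at least two vertices on each side. It is not a star, so it contains a four-vertex path. This contradicts triangle-freeness.

Hence $G_\pi$ is chordal, and it has a tree decomposition whose bags are cliques. Each clique lies in two chains. ∎

### A.2 Proof of Proposition 1

Player 1's infosets are dyadic intervals. Each window is adjacent to its four intervals and their ancestors.

**Bounded width.** Fix an admissible $\mu$, and let $cQ$ denote the concentric $c$-fold dilate of $Q$. Call $Q,Q'$ *close* if $Q$ meets $7Q'$ and $Q'$ meets $7Q$. Nested intervals are close, and so are any two neighbors of a window. It suffices to decompose the closeness graph, because each window can then be attached in a bag of weight at most 5.

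Starting with $[-4,5)$, recursively split each half-open interval $W$ of length at least $2^{-d}$ at a point $r$ of its middle third. Let $A(W,r)$ be the set of $Q$ with $|Q|\le|W|$ and $r\in\overline{7Q}$. For uniform $r$, its expected weight is at most

$$\frac{21}{|W|}\sum_{Q\subseteq 9W}\mu(Q)|Q|\le189,$$

because the intervals containing any point form a chain. Choose $r$ with $\mu(A(W,r))\le189$.

Let the *home* of $Q$ be the smallest $W\supseteq7Q$. Put $Q$ in the bag of every $W$ that meets $Q$ and lies inside its home. These bags form a subtree. Close intervals have nested homes, and both belong to the bag of the smaller home.

In the bag of $W$, the intervals longer than $W$ lie in two chains, one for each end of $W$. For every other $Q$ in the bag, $\overline{7Q}$ contains the split point of $W$ or an endpoint of $W$. In the latter case, that endpoint is the split point of an ancestor of $W$. So the bag weighs at most $2+3\cdot189$.

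**Many chains.** Let a bag be covered by $k$ chains. Replacing its windows by their neighbors, we obtain a set contained in the union $U$ of $m=4k$ maximal chains of intervals. Let $p_1,\dots,p_m$ be points that define these chains.

If three consecutive level-$\ell$ intervals lie in $U$, then $1<2^\ell|p_a-p_b|<3$ for some $a,b$. This happens at fewer than $m^2$ levels. For large $d$, pick another level with $2^\ell\ge4m$.

At that level, successive intervals outside $U$ share a window, and this window is not in the bag. So these intervals and all their descendants lie in one component after the bag is removed. This component contains at least three quarters of the level-$d$ intervals. However, every tree decomposition has a bag whose removal leaves at most half of any prescribed vertex set in each component. ∎

### A.3 Proof of Lemma 1

**The family.** Arrange the sequences of all players in their prefix tree, with a common empty root. Insert dummy nodes to obtain a binary tree $T$ with at most $2N$ nodes. Ancestors and descendants refer to $T$ and include the node itself.

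Remove a centroid of $T$ and recurse on the remaining components. This arranges the nodes of $T$ in a ternary *centroid tree*. The *piece* of $u$ is the component in which $u$ was chosen. The *search path* of $v$ is the path from the root of the centroid tree to $v$. It lists the nodes whose pieces contain $v$, and it has at most $h=\lfloor\log_2 2N\rfloor+1$ nodes. The last common node of the search paths of $v$ and $v'$ lies between $v$ and $v'$ in $T$.

Take any subtree $X$ of the centroid tree that contains its root and has at most $kh$ nodes, and any $Y\subseteq X$. If the nonempty sequences that are ancestors of nodes of $Y$ form a partial profile, put it in $\mathcal F_k$. Four bits per node of $X$ describe $(X,Y)$, so there are $N^{O(k)}$ choices.

**The weights.** Fix $\pi$, and call a node *active* if it is an ancestor of a sequence in $\pi$. For $I\in\operatorname{dom}\pi$, write $v_I=(I,\pi(I))$. Let $g(I)$ be the first node on the search path of $v_I$ that is an active descendant of $v_I$. Let $S(I)$ be the search path up to and including $g(I)$. Two facts follow.

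(i) *If $J\preceq I$, then $S(J)$ lies on the search path of $v_I$.* The last common node of the two search paths lies between $v_J$ and $v_I$. It is therefore an active descendant of $v_J$.

(ii) *If $v_J$ lies between $v_I$ and $g(I)$, then $g(J)=g(I)$.* The piece of $g(I)$ is connected, so it contains $v_J$, and the two search paths agree up to $g(I)$. This node is an active descendant of $v_J$. An earlier such node would also be an active descendant of $v_I$.

Define

$$\mu(I)=\frac1h\,\Big|S(I)\setminus\bigcup_{J\prec I}S(J)\Big|.$$

By (i), $\mu$ is admissible. So $G_\pi$ has a tree decomposition with bags of weight at most $k$.

**Rounding the bags.** First replace each bag $B$ by $\{I:{\downarrow}I\subseteq B\}$. This is still a tree decomposition, because ${\downarrow}I$ is a clique, and so is ${\downarrow}I\cup{\downarrow}J$ when $I\rightleftharpoons J$. Each bag $B$ is now closed under predecessors, so

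$$\Big|\bigcup_{I\in B}S(I)\Big|\le h\mu(B)\le kh.$$

Let $B^+\supseteq B$ consist of those $J$ for which $v_J$ is an ancestor of some $g(I)$ with $I\in B$. Taking $Y=\{g(I):I\in B\}$ shows that $\pi|_{B^+}\in\mathcal F_k$.

Let $J^*$ be the earliest infoset in ${\downarrow}J$ with $g(J^*)=g(J)$. We claim that $J\in B^+$ if and only if $J^*\in B$. The "if" direction is immediate. Conversely, let $v_J$ be an ancestor of $g(I)$ with $I\in B$. Either $J\preceq I$, or $I\prec J$ and (ii) applies. In both cases $J^*\preceq I$, so $J^*\in B$.

Thus the bags $B^+$ containing $J$ form a subtree, and the sets $B^+$ are the required decomposition. ∎

### A.4 Proof of Theorem 2

A relevant $\tau$ involves at most $k$ players: extend it to a profile and give weight 1 to each involved player's last infoset in $\tau$. So there are $N^{O(k)}$ coordinates, states and steps, which gives the running time.

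Let $(K,\beta)$ be a state of $P$. We first show:

$$\text{every }J\notin K\text{ adjacent to }K\text{ is in }\operatorname{dom}\beta\text{ or is excluded by }\beta. \tag{2}$$

Such a $J$ is not open for $P$. If $J\in\operatorname{dom}P$, then $J\in\operatorname{dom}\beta$. Otherwise $P$ excludes $J$ at some $J'\prec J$. By (1), $J'$ is adjacent to $K$, so $\beta$ excludes $J$.

By (2), the children of a step have disjoint components, strictly contained in $K$. So the scaled extensions are well defined. A *run* chooses a step at each initial state and, recursively, at each child. It visits each state at most once.

**Every run yields a profile.** A *completion* of $(K,\beta)$ is a set $\gamma$ of sequences at infosets of $K$ such that $\beta\cup\gamma$ is a partial profile with no open infoset in $K$. Let $x^\gamma$ be the indicator vector of the relevant $\tau\subseteq\beta\cup\gamma$ whose domain meets $K$.

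Let $P'$ be a step whose children $(K_j,\beta_j)$ have completions $\gamma_j$. Then $P''=P'\cup\bigcup_j\gamma_j$ is a partial profile with no open infoset in $K$. Put $\gamma=P''|_K$. By (2), the restriction of $P''$ to $K$ and its neighbors is $\beta\cup\gamma$. By (1), this set of infosets is closed under predecessors. So $\gamma$ is a completion.

Relevant domains are cliques. Hence, if $\tau$ meets $K$, then $\tau\subseteq\beta\cup\gamma$ exactly when $\tau\subseteq P''$. The same holds for each $K_j$. A relevant $\tau\subseteq P''$ that meets $K$ either lies in $P'$ or meets exactly one $K_j$, and not both. Therefore

$$x^\gamma=\text{output of }P'+\sum_jx^{\gamma_j}.$$

By induction, the outputs of a run add up to some $\xi^\pi$, apart from the coordinate $\emptyset$.

**Every profile has a run.** Fix $\pi$. Take the decomposition from Lemma 1 and attach an empty bag. We maintain that the current state $(K,\beta)$ is a state of $\pi|_B$ for some bag $B$.

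Each infoset of $K$ has an earliest open infoset in its chain, and that infoset lies in $\operatorname{dom}\pi$. By (1), it inherits all adjacencies. Hence $C=K\cap\operatorname{dom}\pi$ is a component of $G_\pi-B$, and its neighborhood in $G_\pi$ is $\operatorname{dom}\beta$.

The bags meeting $C$ form a subtree. Let $B'$ be the one nearest to $B$. Each neighbor of $C$ lies in $B$ and in some bag of that subtree, so it lies in $B'$. Thus $\pi|_{B'}$ is a step, and its children satisfy the invariant. The resulting run yields $\pi$. No state or step of a run is ever deleted.

**The image is $\Xi$.** The indicator vector of a run is a feasible $f$, so the image contains every $\xi^\pi$. Conversely, given a feasible $f$, generate a run by choosing $P'$ at $s$ with probability $f(s,P')/h_s(f)$. By induction over the states, this step is used with probability $f(s,P')$. So $f$ maps to $\mathbb E[\xi^\pi]\in\Xi$. The mediator can use the same procedure to sample recommendations. ∎

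## Appendix B: The Converse

### B.1 Proof of Lemma 2

Write $R_I$ for the relation on ${\downarrow}I$ and $R_{IJ}$ for the relation on a connected pair. Put $r=1+\sum_I|R_I|$ and $L=|\operatorname{dom}\pi|$.

**Secret moves.** We add three kinds of moves. All their options are called *regular*, except $\bot$ and *challenge*. An original action is regular if it belongs to $\pi$.

Process $\operatorname{dom}\pi$ from the top down. Before each copy of $I$ that its owner reaches by regular moves only, add:

1. a *declaration*, whose options are $\bot$ and the tuples $\alpha\in R_I$ that extend her previous declaration, if any;
2. after each declaration other than $\bot$, a choice between *pass* and *challenge*.

Finally, give each player a move at the start:

3. an *audit*, whose options are *none* and all pairs $(I,\alpha)$, where $I\in\operatorname{dom}\pi$ belongs to the opponent and $\alpha\in R_I$.

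On the way to a given node of $\Gamma$, a player's secret history is determined, up to a constant number of possibilities, by her audit and her last declared tuple. So the new tree has $O(Nr^4)$ nodes.

**Payoffs.** A player is *contradicted at $I$* if she declares $\alpha$ there and the opponent's audit is $(I,\alpha')$ with $\alpha'\ne\alpha$. On a play with only regular moves, both players get $-1$ if anyone is contradicted, and $0$ otherwise.

On any other play, let Player $i$ make the first irregular move. Her opponent gets $-2$. She gets $0$, unless that move is a challenge following a declaration $\alpha$ at $I$. In that case she gets

$$\mathbf 1[\text{fault}]-L\cdot\mathbf 1[i\text{ is contradicted at }I].$$

Here a *fault* means that the opponent later makes an irregular move, or later declares at some $J$ a tuple $\alpha'$ with $(\alpha(I),\alpha'(J))\notin R_{IJ}$.

Welfare is $0$ on regular plays without contradictions and negative on all other plays.

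**A solution gives a Nash equilibrium.** Let $x$ be a solution. Each player follows $\pi$, declares $x|_{{\downarrow}I}$ at $I$, and passes. She audits $(J,x|_{{\downarrow}J})$ for a uniformly random infoset $J\in\operatorname{dom}\pi$ of the opponent, choosing *none* if there is no such infoset. Both players get $0$.

Fix a pure deviation of Player $i$ and the chance outcomes. The opponent's audit has no effect on the rest of the play. Player $i$ can get a positive payoff only by challenging after declaring some $\alpha$ at some $I$.

If $\alpha=x|_{{\downarrow}I}$, there is no fault. Otherwise she is contradicted with probability at least $1/L$. In both cases her expected payoff is at most $0$.

**An EFCCE of welfare zero gives a solution.** Under every profile in its support, each play of positive probability is regular and has no contradiction. Fix one such profile $\pi'$. For $I\in\operatorname{dom}\pi$, let $\alpha_I$ be its declaration at $I$. This is defined when the owner's plan is regular up to and including that declaration.

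Let $I,J\in\operatorname{dom}\pi$ belong to Player $i$ and her opponent, with a node $u\in I$ above a node $v\in J$. All of Player $i$'s actions before $u$ belong to $\pi$, since $I\in\operatorname{dom}\pi$. All of the opponent's actions before $v$ belong to $\pi$, since $J\in\operatorname{dom}\pi$. So every profile in the support reaches a copy of $u$ with positive probability. In particular, $\alpha_I$ is defined.

Consider the pass-or-challenge infoset that $\pi'$ reaches there. Let Player $i$ abandon the mediator at that infoset, challenge, and then play toward $v$. Obedience pays $0$. The deviation never pays less than $0$, because the challenge is the first irregular move and no profile in the support contradicts her.

Under $\pi'$, chance follows the path to $v$ with positive probability. The deviation then pays $1$, unless $\alpha_J$ is defined and $(\alpha_I(I),\alpha_J(J))\in R_{IJ}$. The incentive constraint therefore forces both properties.

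It remains to see that every $\alpha_J$ is defined. Take $v\in J$. If the other player moves before $v$, her first infoset on that path is in $\operatorname{dom}\pi$, and the argument above applies. Otherwise $\pi$ reaches $v$, so $\alpha_J$ is declared on a play of positive probability.

Declarations extend one another along chains. Hence $x(I)=\alpha_I(I)$ satisfies every $R_I$ and every $R_{IJ}$. ∎

### B.2 Proof of Theorem 3

We combine Tseitin's parity contradiction with the entropy argument of Chan, Lee, Raghavendra and Steurer [3]. Related bounds for binary variables appear in [1]. All constants below may depend on $\Gamma$.

**A marginal polytope inside $\Xi$.** Choose $\pi$ and $\mu$ attaining $w$. Since $\operatorname{tw}_\mu$ is piecewise linear with rational coefficients, we may take $\mu$ rational. For large $D$, put $D_I=\lceil D^{\mu(I)}\rceil$. Add only the declarations of Appendix B.1, with $R_I=\prod_{J\preceq I}[D_J]$. The new tree has $O(D^2)$ nodes.

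Delete the vertices of weight zero from $G_\pi$, and let $H=(V,E)$ be a component with $\operatorname{tw}_\mu(H)=w$. Requiring a declared tuple at every $I\in\operatorname{dom}\pi$ defines a face of $\Xi$. This face projects onto

$$\mathcal M=\operatorname{conv}\Big\{\big(\mathbf 1[x_u=a,\,x_v=b]\big)_{uv\in E,\,a,\,b}\ :\ x\in\textstyle\prod_{v\in V}[D_v]\Big\}.$$

It suffices to prove $\operatorname{xc}(\mathcal M)\ge D^{w-o(1)}$.

**A locally consistent contradiction.** Call $T\subseteq V$ *light* if $\mu(T)<w$. Every edge is light, since $w>2$.

Seymour and Thomas [15] show that, in a graph of treewidth at least $t-1$, one can assign to each set $X$ of fewer than $t$ vertices a component $\kappa(X)$ of its complement, so that $X\subseteq Y$ implies $\kappa(Y)\subseteq\kappa(X)$.

Let $m$ be a common denominator of $\mu$. Replace each $v$ by a clique of $m\mu(v)$ vertices, and join cliques completely along edges. The result has treewidth at least $mw-1$, since keeping only the whole cliques in each bag gives a decomposition of $H$. We thus obtain such an assignment $\kappa$ for the light sets of $H$.

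Prescribe a parity at each vertex, with odd total. Let $\Omega_v$ be the set of bit labelings of the edges at $v$ that have the prescribed parity, and let $\Omega=\prod_v\Omega_v$. For $z\in\Omega$, let $F(z)$ be the number of edges whose endpoints disagree, minus one. Then $0\le F\le|E|$.

For light $T$, take a uniform edge labeling that violates parity only at one chosen vertex of $\kappa(T)$. Let $\nu_T$ be the law it induces on $\prod_{v\in T}\Omega_v$. Flipping labels along a path inside $\kappa(T)$ shows that the chosen vertex does not matter. So the laws $\nu_T$ are consistent under restriction.

Choose a basis of functions on each $\Omega_v$ that contains the constant $1$. Define a linear functional $\Lambda$ on products of basis functions: it is the $\nu_T$-expectation if the nonconstant factors form a light set $T$, and $0$ otherwise. Then:

- $\Lambda(F)=-1$;
- $\Lambda(g)\ge0$ for every $g\ge0$ that depends only on a light set;
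- $|\Lambda(g)|\le C\|g\|_\infty$ for a constant $C$.

Fix $0<\varepsilon<1/(3C|\Omega||E|)$.

**Factorization.** Let $y$ assign an element $y_{v,a}\in\Omega_v$ to each $v\in V$ and $a\in[D_v]$. Put $y(x)=(y_{v,x_v})_v$. For fixed $y$, the value $F(y(x))$ is a nonnegative affine function of the vertex of $\mathcal M$ given by $x$. By the factorization theorem [17],

$$F(y(x))=\sum_{j=1}^Ra_j(x)b_j(y),\qquad a_j,b_j\ge0,\qquad R\le\operatorname{xc}(\mathcal M)+1.$$

Normalize so that $\mathbb E\,b_j=1$ for uniform $y$, and put $q_{j,x}(z)=\mathbb E[b_j(y)\mid y(x)=z]$. For every $x$,

$$F=\sum_ja_j(x)q_{j,x},\qquad \sum_ja_j(x)\le|E|,\qquad 0\le q_{j,x}\le|\Omega|.$$

If $\max b_j>R/\varepsilon$, then $a_j(x)\le\varepsilon|E|/R$. Together these indices contribute at least $-C\varepsilon|\Omega||E|$ to $\Lambda(F)$.

For each other $j$, the distribution with density $b_j$ has entropy within $\ln(R/\varepsilon)$ of uniform. Build a set $Z_j$ of coordinates greedily. While some set of at most $|V|$ further coordinates has conditional entropy, given $Z_j$, more than $\varepsilon^2$ below uniform, add it. The chain rule gives $|Z_j|=O(\log 2R)$.

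Put $T_j(x)=\{v:(v,x_v)\in Z_j\}$. Conditioning on fewer coordinates only increases entropy. So, by Pinsker's inequality, $q_{j,x}$ is within $2\varepsilon|\Omega|$ in the sup norm of a nonnegative function of the coordinates in $T_j(x)$. If $T_j(x)$ is light, it follows that $\Lambda(q_{j,x})\ge-2C\varepsilon|\Omega|$.

If some $x$ made all these sets light, we would have $-1=\Lambda(F)\ge-3C\varepsilon|\Omega||E|$, a contradiction. For uniform $x$, the set $T_j(x)$ fails to be light with probability at most $2^{|V|}(1+|Z_j|)^{|V|}D^{-w}$. A union bound gives $R\cdot O(\log2R)^{|V|}\ge D^w$, as required. ∎

### B.3 Proof of Theorem 4

Theorem 2 gives (a)⇒(b) and (a)⇒(c), and (c) implies (d) and (e). Theorem 3 gives (b)⇒(a).

For the remaining implications we use the following result of Lanzinger [11], which strengthens a theorem of Marx [14].

> If a recursively enumerable class of hypergraphs has unbounded submodular width, then CSP on that class, parameterized by the hypergraph, is W[1]-hard.

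Submodular width is at least *adaptive width* [14]. The latter is the maximum of $\operatorname{tw}_\mu$ over weightings that give each hyperedge weight at most 1, taken in the graph that turns hyperedges into cliques.

For $H(\Gamma,\pi)$ this graph is $G_\pi$, and half of any admissible weighting qualifies. So if $\mathcal C$ is recursively enumerable and has unbounded width, the result applies to the class of all $H(\Gamma,\pi)$ with $\Gamma\in\mathcal C$. (For connected hypergraphs, pass to components and put trivial constraints elsewhere.)

Given a CSP on this class, enumerate $\mathcal C$ until a matching pair $(\Gamma,\pi)$ appears. The time needed is a computable function of the hypergraph. Now apply Lemma 2. The resulting game form is in $\mathcal C$, and its maximum welfare, over EFCEs or over EFCCEs, is $0$ exactly when the CSP is satisfiable. Thus either (d) or (e) would imply FPT = W[1]. ∎

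### B.4 Proof of Proposition 2

For hardness, apply Lemma 2 to 3-coloring. The variable of a vertex is its color, the variable of an edge is a pair of distinct colors, and the constraints require them to agree.

Welfare and the NFCCE constraints involve only the coordinates of $\xi$ for single sequences and for the sequence pairs of leaves [6]. By the equivalence of optimization and separation [10], it suffices to maximize a linear function of these coordinates over profiles. This also solves the common-payoff case, where a welfare-maximizing profile is a Nash equilibrium.

Enumerate both players' sequences of start moves; there are at most $N^2$ combinations. For an edge $e$ and $S\subseteq e$, let $g_e(S)$ be the best contribution of Player 2's moves at $e$ and Player 1's moves at the vertices in $S$, given that exactly those vertices send $e$. This is computed by trying each of Player 2's final sequences at $e$ and optimizing for each vertex separately.

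We must maximize $\sum_eg_e(S_e)$ subject to each vertex lying in exactly one $S_e$. After subtracting constants, assume $g_e(\emptyset)=0$. Give each edge $e=\{t,t'\}$ the weight $g_e(\{t,t'\})$. Add a new vertex joined to $t$ and $t'$, with weights $g_e(\{t\})$ and $g_e(\{t'\})$.

The feasible choices of the sets $S_e$ correspond, with the same weight, to the matchings that cover all original vertices. A maximum-weight such matching can be found in polynomial time. ∎
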